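\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title{Hamming balls and the isoperimetric profile of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_A(x)$ count the edges that leave $A\subset\{0,1\}^n$ at a vertex $x\in A$. We show that
$$
\E\sqrt{h_A}\ge \sqrt2\, I(\mu(A))\qquad\text{whenever }\mu(A)\ge 0.99,
$$
where $\mu$ is the uniform measure and $I$ is the Gaussian isoperimetric function. The right-hand side is optimal at every such measure, so the dimension-free isoperimetric profile at the critical exponent is determined exactly on an interval. We also determine $\inf \E\psi(h_A)$ up to a factor $1+o(1)$ as $\mu(A)\to0$ or $\mu(A)\to1$, uniformly over all concave $\psi\ge0$ with $\psi(0)=0$. In particular, for each $\beta\in[1/2,1]$ we find the sharp asymptotic constant in the Beltran--Ivanisvili--Madrid inequality for $\E h_A^\beta$ on large sets.
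\end{abstract}

\maketitle

\section{Introduction}

Give $\{0,1\}^n$ its usual graph structure and the uniform probability measure $\mu$, with expectation $\E$. For $x\in A\subset\{0,1\}^n$ let $h_A(x)$ be the number of neighbours of $x$ outside $A$. Put $h_A=0$ off $A$, and write $\partial A=\{h_A>0\}$. This paper concerns the ranges of $\mu(A)$ in which Hamming balls minimize the averages of concave functions of $h_A$.

\subsection{The critical exponent}
For a dyadic rational $t\in[0,1]$ let $t^*=\min\{t,1-t\}$ and
$$
\cB_\beta(t)=\inf\{\E h_A^\beta:\ n\ge1,\ A\subset\{0,1\}^n,\ \mu(A)=t\}.
$$
This profile vanishes for $\beta<1/2$, and Talagrand \cite{Tal} found its order of magnitude for $\beta=1/2$. Building on Bobkov--G\"otze \cite{BG} and Kahn--Park \cite{KP}, Beltran, Ivanisvili and Madrid \cite[Theorem 1.1]{BIM} proved
\begin{equation}\label{bim}
\cB_\beta(t)\ge t^*\big(\log_2(1/t^*)\big)^\beta
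\end{equation}
for $\beta=\log_2(3/2)$, with equality at $t=2^{-k}$. Durcik, Ivanisvili and Roos \cite{DIR} reached $\beta=0.50057$, and together with Xie they settled the critical exponent.

\begin{theorema}[{\cite[Theorem 1.1 and (2.5)]{DIRX}}]
Let $w=29/32$. Then
$$
\cB_{1/2}(t)\ge t\sqrt{\log_2(1/t)}\quad (t\le\tfrac12),\qquad
\cB_{1/2}(t)\ge J(t):=\frac{I((1-t)/w)}{2I(1/(2w))}\quad (t\ge\tfrac12).
$$
\end{theorema}

Here $I=\varphi\circ\Phi^{-1}$, where $\varphi$ and $\Phi$ are the standard Gaussian density and distribution function. These works give no exact value of the profile for $1/2<t<1$ and $1/2\le\beta<1$. The sharp behaviour as $t\to1$ is asked for in \cite[Remark 2.2]{DIRX}. The closest earlier result is a lower bound in \cite[\S3]{DIR} that is asymptotic to $\sqrt2I(t)$ as $t\to1$. Our first theorem gives an exact answer.

\begin{theorem}\label{main}
If $A\subset\{0,1\}^n$ and $0.99\le\mu(A)<1$, then
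\begin{equation}\label{iso}
\E\sqrt{h_A}>\sqrt2\,I(\mu(A)).
\end{equation}
Moreover, $\cB_{1/2}(t)=\sqrt2\,I(t)$ for every dyadic $t\in[0.99,1]$.
\end{theorem}

For $0.99\le t<1$ the infimum is thus never attained. It is approached by Hamming balls of growing dimension.

\begin{remark}
One might hope for \eqref{iso} on the whole range $\mu(A)>1/2$. This is false: Section \ref{app} contains a counterexample of measure $73/128>0.57$. We have not determined the best threshold, which therefore lies between $0.57$ and $0.99$.
\end{remark}

The bounds \eqref{bim} and Theorem A come from the induction of Kahn and Park. For $\beta=1/2$ it gives $\cB_{1/2}\ge b$ for each $b\ge0$ with $b(0)=b(1)=0$ and
\begin{equation}\label{kp}
\max\Big\{\sqrt{(y-x)^2+b(y)^2},\ y-x+(\sqrt2-1)b(y)\Big\}+b(x)\ge2b\Big(\frac{x+y}2\Big),\quad x\le y.
\end{equation}
Whether the largest such $b$ is the true profile was left open in \cite[\S2.1]{DIR}. It is not.

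\begin{corollary}\label{env}
The function $\cB_{1/2}$ violates \eqref{kp} for some dyadic $x<y$.
\end{corollary}

Our induction keeps track of the vertex boundary and of the number of boundary edges already found, in addition to the measure. Theorem A, whose proof is computer-assisted, is used as a rough bound for $t\le0.95$. The only other numerical input is a short list of point evaluations.

\subsection{Other exponents and concave functions}
Call $\psi:[0,\infty)\to[0,\infty)$ a \emph{gauge} if it is concave and $\psi(0)=0$. Gauges are non-decreasing. Define $\cB_\psi$ as above, with $\psi(h_A)$ in place of $h_A^\beta$. For $0<t<1$ put
$$
L=\ln(1/t^*),\qquad D(p)=p\ln(2p)+(1-p)\ln(2-2p),
$$
$$
\cM_\psi(t)=t^*\inf_p\ \frac{|1-2p|}{p}\,\psi\Big(\frac{pL}{D(p)}\Big).
$$
The infimum is over $\frac12<p\le1$ if $t\le\frac12$, and over $0<p<\frac12$ if $t>\frac12$. The term indexed by $p$ corresponds to the ball $\{x_1+\dots+x_n\ge pn\}$ in $n\approx L/D(p)$ coordinates. In particular, $p=1$ gives the value $t\,\psi(\log_2(1/t))$ of a subcube. These balls are asymptotically optimal for all gauges at once.

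\begin{theorem}\label{gauge}
There is a universal constant $C$ such that, for every gauge $\psi$ and every dyadic $t\in(0,1)$,
$$
(1-CL^{-1/4})\,\cM_\psi(t)\le\cB_\psi(t)\le(1+CL^{-1/2})\,\cM_\psi(t).
$$
\end{theorem}

Taking $\psi(h)=h^\beta$ gives the sharp asymptotic form of \eqref{bim} for large sets.

\begin{corollary}\label{powers}
For all $\beta\in[1/2,1]$ and dyadic $t\in(1/2,1)$,
$$
\cB_\beta(t)=\big(c_\beta+O(L^{-1/4})\big)\,t^*\big(\log_2(1/t^*)\big)^\beta,\qquad
c_\beta=\inf_{0<p<1/2}\frac{1-2p}{p^{1-\beta}}\Big(\frac{\ln2}{D(p)}\Big)^\beta .
$$
\end{corollary}

For $p<1/2$ we have $4pD(p)\le(1-2p)^2$ and $D(p)\le(1-2p)\ln2$. These bounds are tight as $p\to1/2$ and $p\to0$ respectively, so $c_{1/2}=2\sqrt{\ln2}$ and $c_1=1$. Since $\ln c_\beta$ is concave, $c_\beta>1$ for $1/2\le\beta<1$. Numerically, $c_\beta=2.27...$ at $\beta=\log_2(3/2)$. For $\beta>1/2$, the bounds of \cite{BIM,DIR} have asymptotic constant $1$.

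\section{The proofs}

\subsection{Two inductive lemmas}
A set $A$ is \emph{shifted} if it is closed under changing a $0$ to a $1$, and under exchanging a $1$ with a $0$ in an earlier position. The following reduction is the standard compression argument; compare \cite[Lemma 3.1]{Ky}.

\begin{lemma}\label{shift}
For each $A\subset\{0,1\}^n$ there is a shifted set $A'$ of the same measure with $\E\psi(h_{A'})\le\E\psi(h_A)$ for every gauge $\psi$.
\end{lemma}

\begin{proof}
Let $\sigma$ either flip coordinate $i$, with $V=\{x_i=1\}$, or exchange coordinates $i<j$, with $V=\{x_i=1,\,x_j=0\}$. Form $A'$ by replacing $\sigma x$ with $x$ whenever $x\in V\setminus A$ and $\sigma x\in A$.

If $\sigma x=x$, the neighbourhood of $x$ is $\sigma$-invariant, so $h_{A'}(x)=h_A(x)$. Now let $x\in V$. Each neighbour $y\ne\sigma x$ of $x$ lies in $V$ or is fixed by $\sigma$. Among these neighbours let $Y=\{y\notin A\}$ and $Y'=\{y:\sigma y\notin A\}$. Passing to $A'$ replaces $Y,Y'$ by $Y\cap Y'$, $Y\cup Y'$. If $x,\sigma x\in A$, their joint contribution does not grow, because
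$$
\psi(|Y\cap Y'|)+\psi(|Y\cup Y'|)\le\psi(|Y|)+\psi(|Y'|)
$$
by concavity. If exactly one of them is in $A$, the same conclusion follows from monotonicity. Each nontrivial operation increases $\sum_{x\in A}\sum_i(n+1-i)x_i$, so repetition ends at a shifted set.
\end{proof}

Write $P(A)=\E\sqrt{h_A}$. For an integer $j\ge0$ and a real $v\ge\mu(\partial A)$ define
$$
P_j(A,v)=\E\big(1_{\partial A}\sqrt{h_A+j}\big)+(v-\mu(\partial A))\sqrt j .
$$
Then $P_0(A,v)=P(A)$, and the triangle inequality in $\R^2$ gives
\begin{equation}\label{mink}
P_j(A,v)\ge\sqrt{P(A)^2+jv^2}.
\end{equation}

\begin{lemma}\label{rec}
Let $A$ be shifted and $A_i=\{\xi:(i,\xi)\in A\}$. Then $A_0,A_1$ are shifted, $A_0\subset A_1$, and $\partial A_1\subset A_1\setminus A_0$. Given $v\ge\mu(\partial A)$, put $v_+=\mu(A_1)-\mu(A_0)$ and $v_-=2v-v_+$. Then $v_+\ge\mu(\partial A_1)$, $v_-\ge\mu(\partial A_0)$ and
$$
2P_j(A,v)=P_{j+1}(A_1,v_+)+P_j(A_0,v_-).
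$$
\end{lemma}

\begin{proof}
The first two assertions are clear. If $\xi\in A_0$ and $\xi_i=1$, then moving this $1$ to the first position gives $\xi-e_i\in A_1$. Hence $h_{A_1}=0$ on $A_0$. It follows that $h_A(1,\cdot)=(h_{A_1}+1)1_{A_1\setminus A_0}$ and $h_A(0,\cdot)=h_{A_0}$. This gives $2\mu(\partial A)=v_+ +\mu(\partial A_0)$ and the identity.
\end{proof}

\subsection{Proof of \eqref{iso}: a corrected Gaussian profile}
Let
$$
B=\sqrt2\,I,\qquad z=z(t)=\Phi^{-1}(t),\qquad \mathcal H(t)=-t\ln t-(1-t)\ln(1-t).
$$
Then $I'=-z$, $z'=1/I$ and $BB''=-2$. The method of Bobkov \cite{Bob} and Bobkov--G\"otze \cite{BG} suggests comparing $P_j$ with $\sqrt{B^2+jv^2}$. The two-point inequality needed for this holds on $[1/2,1]$ but fails to the left of $1/2$; see \cite[Proposition 3.3]{DIR}. We repair it by adding a term $v\Gamma(t)$ under the square root, where $\Gamma$ is a small modification of
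$$
\Gamma_0=Iz-\kappa\mathcal H,\qquad\kappa=0.56.
$$

We use Sampford's inequalities \cite{Sam} for $m(z)=\varphi(z)/(1-\Phi(z))$:
\begin{equation}\label{sam}
0<m'(z)<1,\qquad m(z)>\tfrac14\big(3z+\sqrt{z^2+8}\big)\qquad(z\in\R).
\end{equation}
Throughout this subsection $0\le x\le y\le1$, $t=\frac{x+y}2$, $u=\frac{y-x}2$, and $\delta^2f=f(x)+f(y)-2f(t)$. Part (i) of the next lemma is the inequality of \cite{DIR} just mentioned.

\begin{lemma}\label{two}
Let $F=B(y)^2+4u^2-(2B(t)-B(x))^2$.
\begin{enumerate}[(i)]
\item If $x\ge1/2$ and $u>0$, then $F>0$.
\item For all $x,y$ we have $F+2u\,\delta^2\Gamma_0\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1}. Put $Z=z^2$, which is integrable on $(0,1)$. We have
$$
F=\delta^2(B^2)+4u^2-2(B(t)-B(x))^2 .
$$
Here $(B^2)''=4Z-4$, and $(B(t)-B(x))^2\le2u\int_x^tZ$ by Cauchy--Schwarz. Hence
\begin{equation}\label{FZ}
F\ge4\int_0^u\big[(u-r)Z(t+r)-rZ(t-r)\big]dr.
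\end{equation}
The right-hand side equals $4\int_0^u(u-r)[Z(t+r)-Z(x+r)]\,dr$, which proves (i). Since $(Iz)'=1-Z$, \eqref{FZ} also yields
\begin{equation}\label{FT}
F+2u\,\delta^2(Iz)\ge T[Z],\qquad T[f]:=\int_0^u(2u-4r)\big(f(t+r)+f(t-r)\big)dr .
\end{equation}

\noindent\underline{Step 2}. If $f$ is concave then $T[f]\ge0$, because both factors in the integral are non-increasing and the first has mean zero. We apply this to $f(s)=Z(s)+2\ln s+2\ln(1-s)$, for which
$$
f''=2I^{-2}\big(1+z^2-m(z)^2-m(-z)^2\big).
$$
For $|z|\le1$, \eqref{sam} gives $m(z)^2+m(-z)^2\ge1+\frac54z^2$. For $|z|\ge1$ it gives $m(|z|)^2\ge1+z^2$, since $|z|\sqrt{z^2+8}\ge z^2+2$. Thus $f$ is concave. By \eqref{FT} and the symmetry $s\mapsto1-s$, it remains to prove
\begin{equation}\label{log}
T[\ln s]\le\kappa u\,\delta^2(s\ln s).
\end{equation}

\noindent\underline{Step 3}. Assume $u>0$. Let $\varepsilon=u/t\le1$ and $\Theta=\sum_{i\ge0}\frac{\varepsilon^{2i}}{(i+1)(2i+1)}$. Expanding in power series, we get $T[\ln s]=2u^2(\Theta-1)$ and $\delta^2(s\ln s)=u\varepsilon\Theta$. With $\rho=2\ln2-1<1$ we have $\Theta\le1+\rho\varepsilon^2$, so
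$$
2\Big(1-\frac1\Theta\Big)\le\frac{2\rho\varepsilon^2}{1+\rho\varepsilon^2}\le\frac{2\rho\,\varepsilon}{1+\rho}=\Big(2-\frac1{\ln2}\Big)\varepsilon\le\kappa\varepsilon .
$$
This is \eqref{log}.
\end{proof}

\begin{lemma}\label{gam}
There is a continuous function $\Gamma$ on $[0,1]$ such that $\Gamma(0)=\Gamma(1)=0$, the difference $\Gamma-\Gamma_0$ is convex, and the following hold with $g=\Gamma/(2B)$.
\begin{enumerate}[(i)]
\item $|g(s)-g(s')|\le\frac{1.28}{2\sqrt2}|z(s)-z(s')|$ on $(0,1)$.
\item $g$ is negative and increasing on $(0,\frac12]$, and $|g|\le0.63$ on $[\frac12,1)$. Also $g(\Phi(-1.3))>-0.83$ and $g(\Phi(-1.7))>-0.985$.
\item $G:=\Gamma-0.77B$ is concave and increasing on $[0.9,0.995]$, and $G(0.99)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda(z)=\ln\frac{\Phi(z)}{1-\Phi(z)}$. Then $\Lambda'(z)=m(z)+m(-z)$, so $|\Lambda''|<1$ by \eqref{sam}. We have
$$
\Gamma_0'=1-z^2+\kappa\Lambda(z),\qquad I\,\Gamma_0''=-2z+\kappa\Lambda'(z).
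$$
The last expression decreases in $z$ and equals $-1.47...$ at $t=0.9$. Hence
\begin{equation}\label{conc}
I\,\Gamma_0''<-1.4\quad\text{on }[0.9,1).
\end{equation}
Put $\eta=\Gamma_0(0.999)+0.001\,\Gamma_0'(0.999)=0.001295...$. Define $\Gamma(t)=\Gamma_0(t)-\eta t$ on $[0,0.999]$, and continue it by its tangent line on $[0.999,1]$. Then $\Gamma(1)=0$, and $\Gamma-\Gamma_0$ is convex by \eqref{conc}. Part (iii) follows from \eqref{conc}, $IB''=-\sqrt2$, and the values $G'(0.995)=0.13...$ and $G(0.99)=0.0003...$.

For (i) we use the Ornstein--Uhlenbeck formula for the solution of Stein's equation. With $Y$ standard Gaussian, set
$$
R(z)=\int_0^1\E\,\Lambda'\big(\rho z+\sqrt{1-\rho^2}\,Y\big)\,d\rho,\qquad\text{so that}\quad |R'|\le\tfrac12 .
$$
Gaussian integration by parts gives $\frac{d}{d\rho}\E\Lambda=z\E\Lambda'-\rho\E\Lambda''$, with all functions evaluated at $\rho z+\sqrt{1-\rho^2}Y$. As $\Lambda$ is odd, integrating in $\rho$ yields $\Lambda=zR-R'$. Therefore $(\varphi R)'=-\Lambda\varphi=(\mathcal H\circ\Phi)'$. Both $\varphi R$ and $\mathcal H\circ\Phi$ vanish at $-\infty$, so $R(z)=\mathcal H/I$.

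Regard $\bar g=2\sqrt2\,g=\Gamma/I$ as a $C^1$ function of $z$, and put $z_1=z(0.999)$. The function $Q=\Phi/\varphi=\int_0^\infty e^{zr-r^2/2}dr$ is positive, increasing and convex, with $Q'=1+zQ$. For $z\le z_1$,
$$
\bar g=z-\kappa R-\eta Q,\qquad 0<\eta Q<0.39,\qquad 0<\eta Q'<1.2,
$$
where the bounds follow by evaluation at $z_1$. Thus $-0.48\le\bar g'\le1.28$ there. For $z\ge z_1$, $\bar g$ is a positive multiple of $Q(-z)$, so $\bar g$ and $|\bar g'|$ decrease. This proves (i).

For $z\le0$ we have $\bar g<0$ and $\bar g'\ge0.72-\eta>0$. On $[0,z_1]$ the function $z-\kappa R$ increases from $-0.97...$ to $1.775...$, so $|\bar g|\le1.78$ for all $z\ge0$. The two values of $g$ in (ii) are $-0.827...$ and $-0.984...$.
\end{proof}

Since $\Gamma-\Gamma_0$ is convex, Lemma \ref{two}(ii) gives, with $v_+=2u$,
\begin{equation}\label{twoG}
(2B(t)-B(x))^2+v_+\big(2\Gamma(t)-\Gamma(x)\big)\le B(y)^2+v_+\Gamma(y)+v_+^2 .
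\end{equation}
We now fix parameters:
$$
\begin{array}{c|cccc}
 & w_j&\delta_j&\sigma_j&\lambda_j\\ \hline
j=1&\sqrt{1.2}&\Phi(-1.3)&0.83&0.11\\
j=2&\sqrt2+0.2&\Phi(-1.7)&0.99&0.06\\
j\ge3&\sqrt j+0.2&\Phi(-\sqrt{2j})&0.64\sqrt j+0.22&e^{-j}/4
\end{array}
$$
Let also $\lambda_0=0.18$ and $c_j=0.2+\frac12\sum_{i\ge j}\lambda_i$, so that $c_0<0.385$. Put
$$
\theta(t)=(0.99-t)_+,\qquad g_j(t)=g(\max\{t,\delta_j\}).
$$
By Lemma \ref{gam}(i) and (ii), we have $g_j\ge g$ and $|g_j|\le\sigma_j<w_j$, and $g_j$ satisfies the Lipschitz bound in (i). For every $j\ge1$,
\begin{align}
&(w_{j+1}^2-w_j^2-1)(w_j^2-\sigma_j^2)\ge0.2048=1.28^2/8,\label{par1}\\
&0.4\,B(t)\le\lambda_j\theta(t)\quad\text{for }t\le\delta_j.\label{par2}
\end{align}
Indeed, the product in \eqref{par1} is $0.207...$ for $j=1$ and $0.206...$ for $j=2$. For $j\ge3$ its first factor is $0.4/(\sqrt j+\sqrt{j+1})\ge0.185/\sqrt j$, and its second is $0.5904j+0.1184\sqrt j-0.0084\ge1.13\sqrt j$. It suffices to check \eqref{par2} at $t=\delta_j$. For $j=1$ it reads $0.0969...\le0.0982...$, and for $j=2$ it reads $0.0532...\le0.0567...$. For $j\ge3$ use $B(\delta_j)=e^{-j}/\sqrt\pi$ and $\delta_j<0.05$.

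For $j\ge1$ define
$$
N_j(t,v)=\sqrt{B(t)^2+2vB(t)g_j(t)+w_j^2v^2},\qquad N_j(0,v)=N_j(1,v)=w_jv .
$$

\begin{lemma}\label{step}
Let $j\ge1$ and $\delta_j<t<1$. If $v_+=2u$, $v_-\ge0$ and $2v=v_++v_-$, then
$$
2N_j(t,v)\le N_{j+1}(y,v_+)+N_j(x,v_-).
$$
\end{lemma}

\begin{proof}
Put $\omega=\arccos(g_j/w_j)$ and $\gamma=Be^{i\omega}\in\mathbb C$, with $\gamma(0)=0$. Then $N_j(s,v)=|\gamma(s)+w_jv|$, and so
$$
2N_j(t,v)-N_j(x,v_-)\le|2\gamma(t)-\gamma(x)+w_jv_+|=:W .
$$
Since $g_j(t)=g(t)$ and $g_j\ge g$,
$$
W^2\le(2B(t)-B(x))^2+2B(t)B(x)(\omega(t)-\omega(x))^2+v_+(2\Gamma(t)-\Gamma(x))+w_j^2v_+^2 .
$$
The second term vanishes if $x=0$. If $x>0$, log-concavity of $\varphi$ gives
$$
u=\int_{z(x)}^{z(t)}\varphi\ge(z(t)-z(x))\sqrt{I(t)I(x)}.
$$
By the Lipschitz bound for $g_j$ and \eqref{par1}, the second term is then at most
$$
4I(t)I(x)\,\frac{0.2048\,(z(t)-z(x))^2}{w_j^2-\sigma_j^2}\le\frac{0.2048\,v_+^2}{w_j^2-\sigma_j^2}\le(w_{j+1}^2-w_j^2-1)v_+^2 .
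$$
Together with \eqref{twoG}, this gives $W^2\le B(y)^2+v_+\Gamma(y)+w_{j+1}^2v_+^2\le N_{j+1}(y,v_+)^2$.
\end{proof}

\begin{lemma}\label{levels}
If $A$ is shifted, $\mu(A)=t$, $v\ge\mu(\partial A)$ and $j\ge1$, then
$$
P_j(A,v)\ge N_j(t,v)-c_jv-\lambda_j\theta(t).
$$
\end{lemma}

\begin{proof}
We induct on the dimension $n\ge0$, for all $j$ at once. If $t\in\{0,1\}$, the claim follows from $w_j\le\sqrt j+0.2$. This covers $n=0$.

Let $0<t\le\delta_j$. The standard bound $I(t)\le t\sqrt{2\ln(1/t)}$ and Theorem A give $P(A)\ge B(t)/(2\sqrt{\ln2})\ge0.6B(t)$. Since $g_j(t)<0$,
$$
N_j(t,v)\le\sqrt{B(t)^2+w_j^2v^2}\le\sqrt{P(A)^2+jv^2}+0.4B(t)+0.2v .
$$
Now apply \eqref{mink} and \eqref{par2}.

Let $\delta_j<t<1$, and put $x=\mu(A_0)$, $y=\mu(A_1)$. By Lemma \ref{rec}, the inductive hypothesis, Lemma \ref{step} and $\lambda_{j+1}\le\lambda_j$,
$$
2P_j(A,v)\ge2N_j(t,v)-2c_jv+(c_j-c_{j+1})v_+-\lambda_j(\theta(x)+\theta(y)).
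$$
This suffices, because $(c_j-c_{j+1})v_+=\lambda_ju$ and $\delta^2\theta\le u$.
\end{proof}

\begin{lemma}\label{rough}
If $\mu(A)=t\le0.95$, then $P(A)\ge B(t)-\lambda_0\theta(t)$.
\end{lemma}

\begin{proof}
The tangent lines to $B$ at $0.2$ and $0.4$ give $B(t)\le0.158+1.191t$ and $B(t)\le0.404+0.359t$. The concave function $t\sqrt{\log_2(1/t)}+\lambda_0(0.99-t)$ takes the values $0.1782$, $0.5195...$ and $0.5882$ at $t=0$, $0.3$ and $0.5$. So it dominates the first line on $[0,0.3]$ and the second on $[0.3,0.5]$. Theorem A now settles the case $t\le1/2$.

On $[0.5,0.95]$ it is enough to show that $f=B-J-\lambda_0\theta\le0$. We have $f(0.5)=-0.024...$ and $f(0.95)=-0.002...$. On this interval $B(t)\le2.92(1-t)$ by concavity, and $\theta(t)\ge0.8(1-t)$. Hence $\lambda_0\theta\ge0.04B$. Also $JJ''=-1.945...$ is constant. At a point where $f>0$ we therefore have $J<0.96B$ and $f''\ge1.94/J-2/B>0$. So $f$ has no positive maximum.
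\end{proof}

\begin{proof}[Proof of \eqref{iso}]
By Lemma \ref{shift} it suffices to treat shifted sets. We show by induction on $n\ge0$ that
\begin{equation}\label{all}
P(A)\ge B(t)-\lambda_0\theta(t),\qquad t=\mu(A),
\end{equation}
with strict inequality for $0.95<t<1$. The case $t=1$ is trivial, and the case $t\le0.95$ is Lemma \ref{rough}.

Let $0.95<t<1$, $x=\mu(A_0)$ and $y=\mu(A_1)$. Then $x>0.9$. Also $u>0$, since otherwise $\partial A_1=\emptyset$ and $t\in\{0,1\}$. Put $v_+=2u$ and $b=2B(t)-B(x)$. Lemma \ref{rec} gives $2P(A)=P_1(A_1,v_+)+P(A_0)$. There are two cases.

\begin{enumerate}[(i)]
\item Suppose $x\ge0.99$ or $y\le0.99$, so that $\delta^2\theta=0$. By \eqref{mink}, the inductive hypothesis and Lemma \ref{two}(i),
$$
P_1(A_1,v_+)\ge\sqrt{B(y)^2+v_+^2}-\lambda_0\theta(y)>b-\lambda_0\theta(y).
$$
Adding \eqref{all} for $A_0$ proves the claim.

\item Suppose $x<0.99<y$, so that $t<0.995$. By Lemma \ref{gam}(iii),
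$$
2G(t)-G(x)\ge G(t)+uG'(t)\ge G(t)+(0.99-t)G'(t)\ge G(0.99)>0 .
$$
With $c=0.385$, this says that $2cb<2\Gamma(t)-\Gamma(x)$. By \eqref{twoG} and $1+c^2<w_1^2$,
$$
(b+cv_+)^2<B(y)^2+v_+\Gamma(y)+(1+c^2)v_+^2<N_1(y,v_+)^2 .
$$
Lemma \ref{levels} now gives $P_1(A_1,v_+)>b+(c-c_1)v_+\ge b+\lambda_0u$. Adding \eqref{all} for $A_0$ and using $\theta(x)\le\theta(t)+u$ proves the claim.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{gauge}: entropy}
The argument refines the classical chain rule proof of the edge isoperimetric inequality. We give weights to the boundary edges so that the total weight at each vertex $x$ is at most $\psi(h_A(x))$.

We may assume that $L$ is large and, by Lemma \ref{shift}, that $A$ is increasing. Let $S=A$ if $t\le1/2$, and $S=A^c$ otherwise. Let $X$ be uniform on $S$, with expectation $\mathbf E$, and set
$$
p_i(x)=\mathbb P(X_i=1\mid X_1=x_1,\dots,X_{i-1}=x_{i-1}).
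$$
Put $p_i=1/2$ if the conditioning event is empty. Then $p_i\ge1/2$ if $S=A$, and $p_i\le1/2$ if $S=A^c$. Under $\mathbf E$, all functions are evaluated at $X$.

Taking the logarithm of $2^n\,\mathbb P(X=x)=1/t^*$, for $x\in S$, gives
\begin{equation}\label{chain}
L=\sum_{i=1}^nD(p_i)+M,\qquad M=\sum_{i=1}^n(X_i-p_i)\ln\frac{p_i}{1-p_i},
\end{equation}
where the terms of $M$ with $p_i\in\{0,1\}$ are zero. The terms of $M$ are martingale differences, so $\mathbf E\sum_iD(p_i)=L$. The logarithmic--geometric mean inequality and Pinsker's inequality give $p(1-p)\ln^2\frac p{1-p}\le(1-2p)^2\le2D(p)$. Hence $\mathbf EM^2\le2L$.

Let $\varepsilon=L^{-1/3}$, $q_i=\max\{p_i,\varepsilon\}$ and $\ell_i=D(q_i)/q_i$. Then
\begin{equation}\label{ell}
\ell_i\le\frac1\varepsilon,\qquad p_i\ell_i\le D(p_i),\qquad D(q_i)\ge\frac{D(\varepsilon)}{\ln2}D(p_i).
\end{equation}
Let $\tau(x)$ be the first $k$ with $\sum_{i\le k}x_i\ell_i>L-1/\varepsilon$, and let $\tau=n$ if there is none. Thus $\sum_{i\le\tau}x_i\ell_i\le L$. The weight
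$$
a_i=1_{\{i\le\tau\}}\,\frac{\ell_i}L\,\psi\Big(\frac L{\ell_i}\Big)\qquad(a_i=0\text{ if }\ell_i=0)
$$
depends only on $x_1,\dots,x_{i-1}$.

Let $\partial_iA$ be the set of $x\in A$ whose $i$th neighbour is outside $A$. Such $x$ have $x_i=1$. Jensen's inequality with the weights $\ell_i/L$ therefore gives
$$
\sum_ia_i(x)1_{\partial_iA}(x)\le\psi(h_A(x)).
$$
If $K$ is a subcube obtained by fixing the first $i-1$ coordinates, then $\mu(K\cap\partial_iA)=|1-2p_i|\,\mu(K\cap S)$. Using $|1-2p_i|\ge|1-2q_i|$, the definition of $\cM_\psi$ and \eqref{ell}, we obtain
\begin{equation}\label{gain}
\E\psi(h_A)\ge t^*\,\mathbf E\sum_i|1-2p_i|a_i\ge\frac{\cM_\psi(t)}L\cdot\frac{D(\varepsilon)}{\ln2}\ \mathbf E\sum_{i\le\tau}D(p_i).
\end{equation}

Let $M'=\sum_{i\le\tau}(X_i-p_i)\ell_i$. By orthogonality and \eqref{ell}, $\mathbf E(M')^2\le\mathbf E\sum_ip_i\ell_i^2\le L/\varepsilon$. If $\tau<n$, then
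$$
\sum_{i\le\tau}D(p_i)\ge\sum_{i\le\tau}p_i\ell_i\ge L-1/\varepsilon-M'.
$$
If $\tau=n$, the sum on the left equals $L-M$ by \eqref{chain}. Consequently
$$
\mathbf E\sum_{i\le\tau}D(p_i)\ge L-L^{1/3}-L^{2/3}-\sqrt{2L}.
$$
Since $D(\varepsilon)/\ln2=1-O(L^{-1/3}\ln L)$, the lower bound follows from \eqref{gain}.\qed

\subsection{Proof of the upper bounds: Hamming balls}
Fix $k\ge1$. For $n\ge k$ let
$$
H_n=\{x_1+\dots+x_n\ge k\},\qquad E_n=\E h_{H_n}=k\binom nk2^{-n}.
$$
These events increase with $n$, and $\mu(H_n)\to1$. We first interpolate between them.

\begin{lemma}\label{balls}
Let $t=(1-\alpha)\mu(H_n)+\alpha\mu(H_{n+1})$ be dyadic, with $0\le\alpha<1$. Put $\bar E=(1-\alpha)E_n+\alpha E_{n+1}$. Then every gauge satisfies
$$
\cB_\psi(t)\le\Big(1+\frac3{\sqrt{n+1}}\Big)\frac{\psi(k)}k\,\bar E .
$$
\end{lemma}

\begin{proof}
Let $K\subset\{0,1\}^d$ be the initial segment of the binary order of measure $\alpha_d=2^{-d}\lfloor2^d\alpha\rfloor$. At most one of the two sections of an initial segment is nontrivial, so $\E h_K\le1$ by induction. If $2^{-r-1}<\alpha_d\le2^{-r}$, then applying this inside a subcube of codimension $r$ gives $\E h_K\le r\alpha_d+2^{-r}\le3\sqrt\alpha$.

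In $\{0,1\}^{n+1+d}$ consider $A=(H_n\times K^c)\cup(H_{n+1}\times K)$. The nonzero values of $h_A$ are at least $k$, so $\psi(h_A)\le h_A\psi(k)/k$. Since $\mu(H_{n+1}\setminus H_n)=E_{n+1}/(n+1)$,
$$
\E h_A\le(1-\alpha_d)E_n+\alpha_dE_{n+1}+\frac{3\sqrt\alpha\,E_{n+1}}{n+1}.
$$
We have $\alpha E_{n+1}\le\bar E$ and $E_{n+1}\le(n+1)\min\{E_n,E_{n+1}\}\le(n+1)\bar E$. So the last term is at most $3\bar E/\sqrt{n+1}$.

For large $d$ we reach measure exactly $t$ by adding at most $2^{n+1}$ vertices to $A$. This increases $\E\psi(h_A)$ by at most $2^{-d}\psi(n+1+d)$. Now let $d\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix a dyadic $t\in(0,1)$. Let $k\to\infty$, choosing $n$ with $\mu(H_n)\le t<\mu(H_{n+1})$. By the de Moivre--Laplace theorem, $(n-2k)/\sqrt n\to z(t)$, and both $E_n/k$ and $E_{n+1}/k$ are asymptotic to $2I(t)/\sqrt n$. As $n\sim2k$, Lemma \ref{balls} gives
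\begin{equation}\label{up}
\cB_{1/2}(t)\le\sqrt2\,I(t)\quad\text{for all dyadic }t .
\end{equation}
Together with \eqref{iso}, this proves the theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{gauge}]
Fix $p$ in the range defining $\cM_\psi(t)$, and put
$$
r=\frac{pL}{D(p)},\qquad a=\frac{|1-2p|L}{D(p)},\qquad k=\lceil r\rceil .
$$
By convexity $D(p)\le|1-2p|\ln2$. Hence $a\ge L$, and $r\ge\log_2(1/t)\ge1$ if $t\le1/2$. In all cases $\mu(H_k)=2^{-k}\le t$, so we may choose $n,\alpha$ as in Lemma \ref{balls}. Then $2^{-n-1}\le t^*$, and so $n+1\ge L$. Since $\psi(k)/k\le\psi(r)/r$, it is enough to prove
\begin{equation}\label{Ebar}
\bar E\le(1+3/L)\,a\,t^* .
\end{equation}

Let $N\in\{n,n+1\}$. Take $S=H_N$ if $t\le1/2$, and $S=H_N^c$ otherwise. Let $s=\mu(S)$, let $Nq$ be the mean of $x_1+\dots+x_N$ on $S$, and let $a'=N|1-2q|$. Then $E_N=sa'$, because $H_N$ is increasing. Subadditivity of entropy gives $ND(q)\le\ln(1/s)$.

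\begin{enumerate}[(i)]
\item Suppose $|1-2q|\ge|1-2p|$. By convexity of $D$, $|1-2q|/D(q)\le|1-2p|/D(p)$. Hence $a'\le a\ln(1/s)/L\le a\,(1+t^*/(sL))$.

\item Suppose $|1-2q|<|1-2p|$. Since $p$ and $q$ lie on the same side of $1/2$, we have $|1-2q|/q\le|1-2p|/p$, that is, $a'\le aNq/r$.

If $t>1/2$, then $Nq\le k-1\le r$, so $a'\le a$.

If $t\le1/2$, log-concavity of the binomial tails gives $\mu(x_1+\dots+x_N\ge k+i)\le s(1-a'/k)^i$ for $i\ge1$. Summing in $i$ yields $Nq\le k-1+k/a'\le r(1+2/a')$. Hence $a'\le a(1+2/a')$, which implies $a'\le a+2\le a(1+2/L)$.
\end{enumerate}
In both cases $E_N\le a\,\big(s(1+2/L)+t^*/L\big)$. Averaging with the weights $1-\alpha$ and $\alpha$ turns $s$ into $t^*$ and gives \eqref{Ebar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{env}]
Suppose that $b=\cB_{1/2}$ satisfies \eqref{kp} at all dyadic points, and let $f=B-b$. Then $f\ge0$ by \eqref{up}. By Theorem A, $b$ is bounded away from zero on $[0.5,0.995]$. For small $u=2^{-d}$ and points in this interval, the maximum in \eqref{kp} is therefore its first term. Hence
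$$
2b(t)\le b(t-u)+b(t+u)+2u^2/b(t+u).
$$
Since $BB''=-2$, the function $B$ satisfies this with equality up to $O(u^3)$. So, as long as the points stay in $[0.5,1]$, the numbers $f_i=f(\frac{127}{128}-iu)$ satisfy
$$
f_{i+1}-2f_i+f_{i-1}\le Cu^2(f_{i-1}+u).
$$
By Theorem \ref{main}, $f_0=f_1=0$. Summing twice gives $f_{i+1}\le Cu\sum_{l<i}(f_l+u)$, and Gronwall's inequality gives $f_i=O(u)$. Letting $u\to0$ we get $f(1/2)=0$. But the half-cube shows that $f(1/2)\ge\pi^{-1/2}-1/2>0$.
\end{proof}

\section{Appendix}\label{app}

We first show that \eqref{iso} does not extend to all measures above $0.57$. In $\{0,1\}^7$ take
$$
A=\{x_1=1\}\cup\{x_2x_3x_4=1\}\cup\{x_2x_3x_5x_6x_7=1\}.
$$
This set has $73$ vertices. The function $h_A$ equals $1$, $2$, $3$ and $5$ at $55$, $1$, $7$ and $1$ vertices respectively, and vanishes elsewhere. Therefore
$$
\E\sqrt{h_A}=\frac{55+\sqrt2+7\sqrt3+\sqrt5}{128}=0.552...<0.555...=\sqrt2\,I(73/128).
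$$

The point evaluations in Section 2 can be checked from the following rounded values.
$$
\begin{array}{c|c|c}
t&z(t)&I(t)\\ \hline
0.0445655&-1.7&0.0940491\\
8/145&-1.5966&0.11152\\
0.0968005&-1.3&0.171369\\
0.2&-0.841621&0.279962\\
0.4&-0.253347&0.386343\\
16/29&0.13002&0.39558
\end{array}
\qquad
\begin{array}{c|c|c}
t&z(t)&I(t)\\ \hline
0.5&0&0.398942\\
0.9&1.281552&0.175498\\
0.95&1.644854&0.103136\\
0.99&2.326348&0.0266521\\
0.995&2.575829&0.0144597\\
0.999&3.090232&0.00336709
\end{array}
$$

\end{document}
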